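\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}

\DeclareMathOperator{\cc}{cc}

\begin{document}

\title{Bends in Point-Set Embeddings of\\ Colored Paths and Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{curve complexity} of a vertex-colored planar graph $G$ is the least $b$ such that,
for every colored point set with the same sizes of color classes, $G$ has a plane drawing
with each vertex on a point of its own color and with at most $b$ bends per edge.

We show that every $k$-colored path on $n$ vertices has curve complexity $n^{o(1)}$ whenever
$k=n^{o(1)}$. No sublinear bound was known even for four colors.

We also settle the problem of finding tight bounds for colored forests. For every $k\ge3$ the
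largest curve complexity of a $k$-colored forest on $n$ vertices is $\Theta(n)$, and this is
attained by three stars. The previous lower bound was $\Omega(n^{1/3})$.

More generally, for every fixed $k\ge4$, the largest curve complexity of a $k$-colored forest
of local density $D$ is equal to $D$ up to a factor $n^{o(1)}$.
\end{abstract}

\section{Introduction}
\subsection{Previous Results}

Suppose that a planar graph on $n$ vertices is to be drawn without crossings on a given set of
$n$ points, with polygonal curves as edges. How many bends per edge are needed depends on our
freedom in placing the vertices. If any vertex may go to any point, then two bends suffice, by a
theorem of Kaufmann and Wiese~\cite{kw}. If the point of each vertex is prescribed, then Pach and
Wenger~\cite{pw} proved that $O(n)$ bends suffice, and that even a path may need $\Omega(n)$.

Colors interpolate between these two settings. The vertices and the points are colored with $k$
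colors, and a vertex may go to any point of its color. The linear upper bound holds for every $k$.
Badent, Di Giacomo and Liotta~\cite{badent} showed that it is tight for some $2$-connected planar
graphs already when $k=2$. The position of the points matters here: if we may choose them, then
$O(k)$ bends are enough~\cite{mondal}.

Sparser graphs behave differently. Di Giacomo et al.~\cite{outer} proved that a constant number of
bends suffices for $2$-colored outerplanar graphs, and hence for $2$-colored forests, while some
$3$-colored outerplanar graphs need $\Omega(n^{1/3})$ bends on an edge.

Finding tight bounds for $k$-colored forests with small $k\ge3$ is an old problem;
see~\cite{badent} and the introduction of~\cite{acyclic}. The best lower bound is due to
Di Giacomo, G\k{a}sieniec, Liotta and Navarra~\cite{acyclic,journal}. They showed that a
$3$-colored forest of three stars may need $\Omega(n^{1/3})$ bends on each of $\Omega(n^{2/3})$
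edges. This rules out a constant bound, but leaves the gap between $n^{1/3}$ and $n$.

The same authors proved that a constant number of bends suffices for all $3$-colored paths, and for
those $4$-colored paths in which the vertices of two of the colors precede all the others. For
arbitrary $4$-colored paths we know of no earlier bound better than $O(n)$.

\subsection{Our Results}

A \emph{$k$-coloring} uses at most $k$ colors and need not be proper. A colored point set $S$ is
\emph{compatible} with a colored graph $G$ if, for each color, $S$ has as many points of that color
as $G$ has vertices. An \emph{embedding} of $G$ on $S$ is a plane drawing of $G$ with polygonal edges
in which every vertex lies on a point of $S$ of the same color. The \emph{curve complexity} $\cc(G)$
is the least $b$ such that $G$ has an embedding with at most $b$ bends per edge on every compatible
point set.

Logarithms are binary. For $2\le k\le n$ we write
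\[
\lambda(n,k):=\sqrt{\log n\cdot\log(k\log n)}.
\]
All constants hidden in asymptotic notation are absolute.

We prove the following theorem in Section~\ref{s:paths}.

\begin{theorem}\label{t:paths}
Every $k$-colored path on $n$ vertices has curve complexity at most $2^{O(\lambda(n,k))}$.
\end{theorem}

For fixed $k$ the bound is $2^{O(\sqrt{\log n\log\log n})}$, and it is $n^{o(1)}$ whenever
$k=n^{o(1)}$. This range of $k$ cannot be extended. Indeed, if $k-1$ consecutive vertices of the path
get private colors, then the lower bound of~\cite{pw} forces $\Omega(k)$ bends.

In Section~\ref{s:lower} we close the gap for forests. The example is the one
from~\cite{acyclic}, but the argument is different.

\begin{theorem}\label{t:stars}
Let $n$ be a multiple of $3$, and let $F$ consist of three monochromatic stars of distinct colors,
each on $n/3$ vertices. There is a compatible point set on which every embedding of $F$ has at least
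$n/24-1$ edges with at least $n/144-2$ bends each.
\end{theorem}

Two more edges between the centers turn $F$ into a caterpillar. So for forests, trees, caterpillars
and outerplanar graphs alike, the worst-case curve complexity is constant with two colors and
$\Theta(n)$ with three or more.

Large degrees are not the reason for the difference between the two theorems: we will see that some
$3$-colored trees of maximum degree $3$ need $\Omega(n/\log n)$ bends. The relevant parameter is the
\emph{local density} $D(F)$. It is the least real number $D$ such that, for every integer $r\ge1$,
every ball of radius $r$ in $F$ has at most $Dr$ vertices. It agrees with the bandwidth of $F$ up to
a polylogarithmic factor~\cite{feige,gupta}. Section~\ref{s:forests} is devoted to the next theorem.

\begin{theorem}\label{t:forests}
Let $F$ be a forest on $n$ vertices. Under every $k$-coloring, $F$ has curve complexity at most
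$D(F)\cdot2^{O(\lambda(n,k))}$.
\par The disjoint union of three copies of $F$ has a $4$-coloring with curve complexity at least
$D(F)/24-2$.
\end{theorem}

Taking three copies does not change the local density. Thus, for fixed $k\ge4$, the theorem
determines up to a factor $n^{o(1)}$ the worst-case curve complexity in every class of forests that
is closed under disjoint unions.

We do not decide whether $4$-colored paths have \emph{bounded} curve complexity.

\section{Proof of Theorem~\ref{t:paths}}\label{s:paths}

We write the vertices and the points as positive and negative letters of one word, and we join
opposite letters by disjoint arcs. To find the arcs, we fold the word into columns in which almost
all letters can be paired. The remaining letters form a much shorter word, which is handled
recursively. In the end we pull the points along the arcs to the vertices.

\subsection{Notation Used in the Proof}

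Let $[N]:=\{1,\dots,N\}$. A \emph{word} of length $N$ is a sequence $z_1,\dots,z_N$ of vectors from
$\{\pm e_1,\dots,\pm e_k\}$, where $e_1,\dots,e_k$ is the standard basis of $\mathbb R^k$. We call
the indices $t\in[N]$ \emph{letters}. Two letters $t,t'$ are \emph{opposite} if $z_t=-z_{t'}$.

For a set $A$ of letters put $z(A):=\sum_{t\in A}z_t$. The \emph{imbalance} of $A$ is $\|z(A)\|_1$.
It is the number of letters that remain when we remove pairs of opposite letters from $A$ for as long
as possible. The word is \emph{balanced} if $z([N])=0$.

Place each letter $t$ at the point $(t,0)$. The open segments between consecutive letters are the
\emph{gaps}. A \emph{wiring} of a balanced word is a family of pairwise disjoint simple polygonal
arcs such that each arc joins two opposite letters and each letter is an end of an arc. Apart from
its ends, an arc meets the $x$-axis in finitely many points, and it crosses the axis at each of them.
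The wiring has \emph{cost} at most $L$ if
\begin{itemize}
\item[(i)] every arc has at most $L$ crossings with the gaps, and
\item[(ii)] every gap has at most $L$ crossings with the arcs.
\end{itemize}
Crossings to the left of the first letter or to the right of the last one are not counted.

Twice we will \emph{open the axis} of a wiring. This means that we cut the plane along the axis and
move the upper half-plane upwards, so that an empty horizontal strip appears. Each crossing with the
axis is replaced by a vertical segment across the strip, called a \emph{passage}. For each letter we
may then prescribe a new position in the strip, with the same $x$-coordinate. We extend its arc to
that position by a vertical \emph{end segment}. The arcs remain simple and pairwise disjoint.

We need two known results. The first one is the theorem behind necklace bisection~\cite{alonwest}.

\begin{theorem}[Hobby and Rice~\cite{hobbyrice}]\label{t:hr}
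Let $g_1,\dots,g_d$ be integrable real functions on an interval. We can cut the interval at no more
than $d$ points and divide the resulting subintervals into two classes so that every $g_i$ has the
same integral over both classes.
\end{theorem}

The second one goes back to~\cite{kw}. We always assume, after a rotation, that the points of $S$
have distinct $x$-coordinates. The \emph{color sequence} of $S$ lists their colors from left to right.

\begin{lemma}[{\cite[Section~2]{acyclic}}]\label{l:book}
Suppose that $G$ has a plane drawing in which the vertices lie on a line, their colors along the line
form the color sequence of $S$, and the interior of each edge meets the line only in at most $h$
crossings. Then $G$ has an embedding on $S$ with at most $2h+1$ bends per edge.
\end{lemma}

\subsection{Folding a Word}

A \emph{folding} of a word into $q$ columns is a map $\varphi\colon[N]\to[q]$ with
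$|\varphi(t+1)-\varphi(t)|\le1$ for all $t<N$. The set $\varphi^{-1}(j)$ is the $j$-th \emph{column},
and a pair $\{t,t+1\}$ is a \emph{step}.

Recursive necklace bisection is a classical tool in graph layout; see Bhatt and Leighton~\cite{bl}.
By itself it would give balanced columns, but a step could jump over many of them. We avoid this by
reserving a block of letters around every cut and using it to walk from one column to the other.

\begin{lemma}\label{l:fold}
Let $H\ge0$ be an integer and let $q=2^H$. Every balanced word of length $N$ has a folding into $q$
columns such that
\begin{itemize}
\item[\rm(a)] every column has at most $N/q+3+3(k+1)H$ letters,
\item[\rm(b)] every column has imbalance at most $9(k+1)H$, and
\item[\rm(c)] at most $3(k+1)H$ steps join any two neighboring columns.
\end{itemize}
\end{lemma}

\begin{proof}
Append fewer than $3q$ letters with $z_t=0$ so that the length is divisible by $3q$. It is enough to
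fold the extended word, because deleting these letters at the end preserves (a)--(c).

For $0\le h\le H$, divide the letters into consecutive \emph{blocks of level $h$}, each of length
$3\cdot2^h$. Divide $[q]$ into consecutive \emph{ranges of level $h$}, each of length $2^h$. Going
from level $H$ down to level $0$, we define for every range $R$ of level $h$ a set $A_R$ that is a
union of blocks of level $h$. The set $A_{[q]}$ contains all the letters.

Let $R$ have level $h\ge1$, and let $R'$ and $R''$ be its halves. Represent the letters of $A_R$, in
increasing order, by consecutive unit intervals. Apply Theorem~\ref{t:hr} to the $k$ coordinates of
$z$ and to the constant function $1$. For each of the at most $k+1$ cuts, choose one block of level
$h$ in $A_R$ whose closed interval contains the cut. The chosen blocks are the \emph{connectors}
of $R$. Every other block of level $h$ in $A_R$ lies in one of the two classes. The blocks in the
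first class form $A_{R'}$, and those in the second class form $A_{R''}$.

The connectors of $R$ have at most $3(k+1)2^h$ letters in total. Therefore
\[
|A_{R'}|\le\frac{|A_R|}{2}
\qquad\text{and}\qquad
\frac{\|z(A_{R'})\|_1}{2^{h-1}}\le\frac{\|z(A_R)\|_1}{2^h}+6(k+1),
\]
and the same holds for $R''$. Since the word is balanced, we get for every $j\in[q]$
\begin{equation}\label{e:leaf}
|A_{\{j\}}|\le N/q+3
\qquad\text{and}\qquad
\|z(A_{\{j\}})\|_1\le6(k+1)H .
\end{equation}

A \emph{piece} is a connector or a block of level $0$ in one of the sets $A_{\{j\}}$. The pieces
partition the word into intervals. We say that a connector of $R$ has range $R$, and that a piece
contained in $A_{\{j\}}$ has range $\{j\}$. A piece with range $R$ has exactly $3|R|$ letters.

We claim that the ranges of two consecutive pieces $B_1,B_2$ intersect. Let $R$ be the smallest range
with $B_1\cup B_2\subseteq A_R$. The ranges of both pieces are contained in $R$, so we are done if
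$|R|=1$ or if one of the pieces is a connector of $R$. Otherwise $B_1$ and $B_2$ lie in equal or
consecutive blocks of the level of $R$, neither of which is a connector of $R$. No cut separates
these blocks, since one of them would have been chosen for it. Hence they belong to the same class,
which contradicts the minimality of $R$.

For every two consecutive pieces, choose a column that lies in both ranges. The first piece of the
two will end in this column and the second one will start there. The start of the very first piece
and the end of the very last one are chosen arbitrarily in their ranges.

Consider a piece with range $\{c,\dots,d\}$ that has to start in column $i$ and end in column $i'$.
The sequence
\[
i,\,i-1,\,\dots,\,c,\quad c,\,c+1,\,\dots,\,d,\quad d,\,d-1,\,\dots,\,i'
\]
contains each element of the range at least once and at most three times. Repeat entries in place
until each element occurs exactly three times, and let $\varphi$ take these values on the letters of
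the piece. This defines a folding.

A piece puts three letters into each column of its range, and it makes at most three steps between
any two neighboring columns of its range. A step between two pieces stays in one column. Finally, a
column lies in the ranges of at most $(k+1)H$ connectors. This proves (c). It also shows that column
$j$ consists of $A_{\{j\}}$ and at most $3(k+1)H$ further letters, so (a) and (b) follow
from~\eqref{e:leaf}.
\end{proof}

\subsection{Wiring a Word}

Fix $k$. For real $N\ge0$, let $W(N)$ be the least $L$ such that every balanced word of length at
most $N$ has a wiring of cost at most $L$. For $N<2$ the only such word is empty, and $W(N)=0$.

In the next lemma the size of the columns enters only the additive term. The factor in front of the
recursive term comes from the much smaller bounds (b) and (c).

\begin{lemma}\label{l:step}
Let $N_0\ge2$, $K\ge2$ and $\kappa:=(k+1)\lceil\log N_0\rceil$. For every $N\le N_0$,
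\[
W(N)\le102\kappa K+21\kappa\,W(N/K).
\]
\end{lemma}

\begin{proof}
As $W$ is non-decreasing, it suffices to consider a balanced word of length exactly $N\ge2$. Put
$s:=9\kappa K$. If $N<2s$, let $q:=1$. Otherwise let $q$ be the largest power of two not exceeding
$N/s$. Fold the word by Lemma~\ref{l:fold}. Each column has at most
\[
a:=2s+3+3\kappa
\]
letters, and at most $3\kappa$ steps join any two neighboring columns.

In each column form as many disjoint pairs of opposite letters as possible, and call the remaining
letters \emph{free}. A column has at most $9\kappa$ free letters. If $q=1$ there are no free letters
at all, and otherwise there are at most $9\kappa q\le N/K$.

Order the letters column by column. Within a column, list first the pairs, with the two letters of a
pair next to each other, and then the free letters. Let $\psi(t)\in[N]$ be the position of the letter
$t$ in this order. Move $t$ to the point $(\psi(t),t)$ and draw every step as a straight-line segment.
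We obtain a path $\Pi$, monotone in the $y$-direction, which will play the role of the axis. It has
the following three properties.

\begin{itemize}
\item[(P1)] \emph{For every letter $u$, the line $x=\psi(u)$ crosses at most $2a$ steps.}
Indeed, each such step has an end in the column of $u$.

\item[(P2)] \emph{If $u$ is free and $\psi(u)\le\xi<\psi(u)+1$, then the line $x=\xi$ crosses at most
$21\kappa$ steps.} The right end of such a step comes after $u$ in our order, and the left end does
not. So either the right end is a free letter in the column of $u$, or the step joins this column to
the next one. This gives at most $2\cdot9\kappa+3\kappa$ steps.

\item[(P3)] \emph{The $x$-range of a step contains $\psi(u)$ for at most $2a$ letters $u$, and at most
$18\kappa$ of them are free.} All these letters lie in the columns of the two ends of the step.
\end{itemize}

We join the two letters of each pair by a \emph{short arc}. It goes vertically from one letter up to
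the height $N+1/2$, then horizontally by one unit, and then down to the other letter.

The free letters, ordered by $\psi$, form a balanced word. If it is non-empty, take a wiring of it of
cost at most $L:=W(N/K)$. Apply an increasing piecewise linear change of the $x$-coordinate that moves
\begin{itemize}
\item every free letter $u$ to $x=\psi(u)$,
\item the crossings in the gap following $u$ into the interval $\psi(u)<x<\psi(u)+1$, and
\item the crossings outside the gaps into $x<0$ or $x>N+1$.
\end{itemize}
Open the axis to the strip $0\le y\le N+1$, with $(\psi(u),u)$ as the new position of $u$. We call
the resulting arcs \emph{long}. Inside the strip, and for $0\le x\le N+1$, the long arcs use only
$x$-coordinates in the intervals $[\psi(u),\psi(u)+1)$ with $u$ free. The short arcs avoid these
intervals. Hence all the arcs are pairwise disjoint.

Now we count crossings with $\Pi$. A short arc has at most $4a$ of them by (P1). A long arc has two
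end segments and at most $L$ passages that can meet $\Pi$, so it has at most $21\kappa(L+2)$
crossings by (P2). By (P3), a step is crossed by at most $2a$ vertical segments that end at letters
and by at most $18\kappa L$ passages. Since $\kappa\ge2$, each of these totals is at most
\[
4a+42\kappa+21\kappa L=72\kappa K+12+54\kappa+21\kappa L\le102\kappa K+21\kappa L .
\]

It remains to straighten $\Pi$. Extend it at both ends by rays in general position with respect to
the arcs, so that it becomes the graph $x=f(y)$ of a piecewise linear function
$f\colon\mathbb R\to\mathbb R$. The homeomorphism $(x,y)\mapsto(y,\,x-f(y))$ maps this graph to the
$x$-axis, each letter $t$ to $(t,0)$, and the steps to the gaps. It turns our arcs into the required
wiring.
\end{proof}

\begin{corollary}\label{c:wiring}
If $2\le k\le n$, then $W(2n)\le2^{O(\lambda(n,k))}$.
\end{corollary}

\begin{proof}
Let $N_0:=2n$, let $\kappa$ be as in Lemma~\ref{l:step}, and define $K$ by
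$\log K=\sqrt{\log N_0\cdot\log(21\kappa)}$. After $\rho:=\lceil\log N_0/\log K\rceil$ applications of
the lemma, the argument of $W$ is at most $1$. Thus
\[
W(N_0)\le102\kappa K\sum_{i=0}^{\rho-1}(21\kappa)^i
\le204\kappa K\,(21\kappa)^{\log N_0/\log K}=204\kappa K^2 .
\]
Both $\log K$ and $\log\kappa$ are $O(\lambda(n,k))$.
\end{proof}

\subsection{From Wirings to Embeddings}

The last part of the proof works for more graphs than paths, and we will use it again in
Section~\ref{s:forests}. A plane drawing is \emph{monotone} if its vertices have distinct
$x$-coordinates and each edge is a polygonal curve meeting every vertical line at most once. Number
the vertices $v_1,\dots,v_n$ from left to right. The \emph{span} of the drawing is the maximum of
$|i-j|$ over all edges $v_iv_j$.

\begin{lemma}\label{l:pull}
Let $G$ be a $k$-colored graph on $n$ vertices that has a monotone drawing of span at most $w$, where
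$w\ge1$. Then $\cc(G)\le16w\,(W(2n)+1)^2+1$.
\end{lemma}

\begin{proof}
Let $S$ be compatible with $G$. For $i\in[n]$, put $z_i:=e_c$ if $v_i$ has color $c$, and put
$z_{n+i}:=-e_c$ if the $i$-th term of the color sequence of $S$ is $c$. This word is balanced. Take a
wiring of cost at most $L:=W(2n)$ and open its axis to the strip $0\le y\le1$.

Inside the strip, place a monotone drawing of $G$ of span at most $w$ with $v_i$ on the line $x=i$.
The new position of the letter $i$ is $v_i$. Let $C$ be the boundary of the rectangle
\[
[n+1-\delta,\;2n+\delta]\times[1/3,\,2/3],
\]
where $0<\delta<1$ is smaller than the distance of every passage from the lines $x=n+1$ and $x=2n$.
The new position of the letter $n+i$ is the point $p_i:=(n+i,\,2/3)$ of $C$. The curve $C$ is disjoint
from the drawing of $G$, and each arc joins some $p_i$ to a vertex of the corresponding color.

The interior of an arc crosses $C$ at most $2L+1$ times: twice for each of at most $L$ passages, and
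at most once on an end segment. An edge of $G$ extends over at most $w$ gaps. It is therefore crossed
by at most $wL$ passages and at most $w-1$ end segments.

We now deform $C$, keeping $G$ fixed. Surround the arcs by pairwise disjoint thin discs. Let $U$ be
the disc of an arc $\alpha$ that joins $p_i$ to a vertex $v$. The curve $C$ meets $U$ in at most
$2L+2$ short segments transversal to $\alpha$, one of them through $p_i$. The drawing of $G$ meets $U$
in short segments transversal to $\alpha$ and in initial segments of the edges at $v$.

Slide $p_i$ along $\alpha$ to $v$, pushing the other segments of $C\cap U$ ahead of it. Each segment of
$C\cap U$ becomes a curve that runs beside $\alpha$ towards $v$ and returns on the other side of
$\alpha$. These curves are nested. The innermost one passes through $v$ and the others turn around
$v$. Each of them crosses a transversal segment of an edge at most twice, and an initial segment of
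an edge at most once.

After doing this in all the discs, $C$ is still a simple closed curve. It passes through all the
vertices, and their colors along $C$ form the color sequence of $S$. Every edge crosses $C$ at most
\[
2(2L+2)\cdot w(L+1)+2(2L+2)\le8w(L+1)^2
\]
times. Choose a point of $C$ that lies between the last vertex and the first one and is not on the
drawing. A homeomorphism of the sphere sends this point to infinity and the rest of $C$ to a line.
The bound now follows from Lemma~\ref{l:book}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:paths}]
A path has a monotone drawing of span $1$. Combine Lemma~\ref{l:pull} with Corollary~\ref{c:wiring}.
\end{proof}

\section{Forests that Need Many Bends}\label{s:lower}

In this section we prove Theorem~\ref{t:stars} and a more general lower bound. We adapt the classical
counting argument that shows $K_{3,m}$ to have a quadratic crossing number (see~\cite{zar}).

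Let $G$ be a planar graph containing three vertex-disjoint rooted trees $T_1,T_2,T_3$, each on
$m\ge4$ vertices. Give the vertices of $T_i$ the color $i$, and give all other vertices of $G$, if
there are any, the color $4$. Let $S$ be a compatible set of points on a circle in which $3m$
consecutive points are colored $1,2,3,1,2,3,\dots,1,2,3$. These points split into $m$ consecutive
\emph{triples}. For a triple $t$, let $A_t$ be the closed arc of the circle from its first point to
its third point. The arcs $A_t$ are pairwise disjoint.

Fix an embedding of $G$ on $S$. Each triple carries one vertex of each $T_i$. Choose $M:=m-3$ triples
that carry none of the three roots; from now on we consider only these. For a triple $t$, let
$P_{t,i}$ be the drawing of the path in $T_i$ from the root to the vertex carried by $t$. We say that
two distinct triples $s,t$ are \emph{in conflict} if some $P_{s,i}$ meets $A_t$ or some $P_{t,i}$
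meets $A_s$.

\begin{lemma}\label{l:conflict}
At least $M(M-2)/4$ pairs of triples are in conflict.
\end{lemma}

\begin{proof}
Suppose that among some three triples no two are in conflict. For each of these triples $t$ and each
$i$, follow $P_{t,i}$ from the root to its first point on $A_t$. Let $X_i$ be the union of the three
curves obtained in this way in $T_i$, without their last points.

Each $X_i$ is connected, as its three curves share the root. The sets $X_1,X_2,X_3$ are pairwise
disjoint, because the drawing of $G$ is plane. They are also disjoint from the three arcs $A_t$, and
the closure of each $X_i$ meets each of these arcs. So the closures of the sets $X_i$ and the three
arcs form a plane graph with a $K_{3,3}$ minor, which is impossible.

Hence the pairs that are not in conflict form a triangle-free graph. By Mantel's theorem it has at
most $M^2/4$ edges, and $\binom M2-M^2/4=M(M-2)/4$.
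\end{proof}

A segment meets a circle at most twice. Consequently, an edge with $b$ bends meets at most $2(b+1)$
of the arcs $A_t$.

\begin{proof}[Proof of Theorem~\ref{t:stars}]
Let $T_1,T_2,T_3$ be the stars, rooted at their centers, so that $m=n/3$. For $m<4$ there is nothing
to prove. Each of the $3M$ paths $P_{t,i}$ is a single edge and meets at most $M$ of the arcs. Let $y$
of these edges meet at least $M/24$ arcs each. Every conflict comes from an edge meeting an arc, so
Lemma~\ref{l:conflict} gives
\[
yM+3M\cdot\frac M{24}\ge\frac{M(M-2)}4 .
\]
Thus $y\ge M/8-1/2\ge n/24-1$. Each of these $y$ edges has at least $M/48-1\ge n/144-2$ bends.
\end{proof}

\begin{lemma}\label{l:height}
If each of $T_1,T_2,T_3$ has height at most $r$, then $\cc(G)\ge\dfrac{m-5}{24r}-1$.
\end{lemma}

\begin{proof}
Suppose that every edge has at most $b$ bends. Then each of the $3M$ paths $P_{t,i}$ meets at most
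$2r(b+1)$ arcs. By Lemma~\ref{l:conflict} we have $6Mr(b+1)\ge M(M-2)/4$, and $M-2=m-5$.
\end{proof}

\begin{corollary}
For infinitely many $n$ there is a $3$-colored tree on $n$ vertices with maximum degree $3$ and curve
complexity $\Omega(n/\log n)$.
\end{corollary}

\begin{proof}
Take three complete binary trees of the same height, join them into one tree by two edges between
leaves, and apply Lemma~\ref{l:height}.
\end{proof}

\section{Embedding Arbitrary Forests}\label{s:forests}
\subsection{Forests of Given Local Density}

To apply Lemma~\ref{l:pull} to a forest, we need a monotone drawing of small span. An ordering of
small bandwidth is not enough, since it need not come from a plane drawing. We use instead the random
stretching of paths from Gupta's bandwidth algorithm for trees~\cite{gupta}, analyzed by a moment
argument in the manner of~\cite{feige,gupta}. The method is theirs. We include a proof in order to
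check that it yields a plane drawing.

\begin{lemma}\label{l:span}
Every forest on $n\ge2$ vertices with local density $D$ has a monotone drawing of span
$O(D\log^4n)$.
\end{lemma}

\begin{proof}
The components can be drawn side by side, so consider one tree with at most $n$ vertices and choose a
root. Put $\ell:=\lfloor\log n\rfloor+1$. We partition the edges into downward paths, called
\emph{branches}. At each vertex other than the root and the leaves, the branch coming from the parent
continues to a child with the largest subtree. All other edges start new branches. When a path from
the root changes its branch, the size of the subtree is at least halved. So such a path uses at most
$\ell$ branches.

For each branch independently, choose a number uniformly from $[1,2]$ and use it as the length of all
edges of the branch. Let $f(v)$ be the resulting distance of $v$ from the root. Almost surely, the
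values $f(v)$ are distinct.

Fix an integer $i$, let $I:=[i,i+1)$, and let $X$ be the number of vertices $v$ with $f(v)\in I$. Take
any $p<\ell$ vertices, and let $U$ consist of the root and all branches used by the paths from the
root to these vertices. Then $U$ is a subtree, and it is covered by at most $\ell^2$ downward paths.
We claim that, for any fixed lengths of the branches in $U$, the conditional expectation of $X$ is at
most
\[
\mu:=9D\ell^4 .
\]

A downward path has at most one vertex with value in $I$. So the vertices of $U$ contribute at most
$\ell^2$. For $v\notin U$, let $u$ be the last vertex of $U$ on the path from the root to $v$, and let
$d$ be the number of edges between $u$ and $v$. Some branch outside $U$ contains at least $d/\ell$ of
these edges. Hence $f(v)\in I$ has conditional probability at most $\ell/d$.

Consider the vertices $v$ with $2^j\le d<2^{j+1}$. For them the probability is zero unless
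$i-2^{j+2}\le f(u)<i$. On each of the downward paths covering $U$, this condition holds for at most
$2^{j+2}$ vertices $u$, and these are consecutive. The relevant vertices $v$ thus lie in at most
$\ell^2$ balls of radius $2^{j+3}$. They contribute at most
\[
\ell^2\cdot D2^{j+3}\cdot\ell/2^j=8D\ell^3 .
\]
Summing over $j=0,\dots,\ell-1$ proves the claim.

The event that the $p$ chosen vertices all have values in $I$ depends only on the lengths of the
branches in $U$. Summing over all $p$-tuples of vertices, we get
$\mathbb E X^{p+1}\le\mu\,\mathbb E X^p$ for $0\le p<\ell$. So $\mathbb E X^\ell\le\mu^\ell$, and
Markov's inequality gives
\[
\Pr[X\ge4\mu]\le4^{-\ell}<n^{-2}.
\]
Fewer than $2n$ intervals $I$ can contain a value of $f$. We can therefore fix the lengths so that the
values are distinct and every interval $I$ contains fewer than $4\mu$ of them.

Let $\pi(v)$ be the position of $v$ in a depth-first preorder. Place $v$ at $(f(v),\pi(v))$. Draw the
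edge from a vertex $u$ to its child $v$ with one bend, at $(f(u)+1/2,\,\pi(v))$. The drawing of the
subtree of $v$ lies in the half-plane $x\ge f(v)$, and the subtrees of different children of $u$
occupy disjoint intervals of heights. By induction, the drawing is plane. It is monotone, and the
$x$-range of each edge meets at most three intervals $I$. Hence its span is less than $12\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:forests}]
The upper bound follows from Lemma~\ref{l:span}, Lemma~\ref{l:pull} and Corollary~\ref{c:wiring},
because $\log^4n\le2^{O(\lambda(n,k))}$.

For the lower bound, put $D:=D(F)$. We may assume that $D\ge4$. Some ball of radius $r\ge1$ in $F$ has
exactly $m=Dr$ vertices. Rooted at its center, it is a tree of height at most $r$. Apply
Lemma~\ref{l:height} to the three copies of this ball. The curve complexity is at least
$(Dr-5)/(24r)-1\ge D/24-2$.
\end{proof}

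\subsection{Open Problems}

Theorem~\ref{t:paths} excludes a polynomial lower bound for paths with a fixed number of colors. We do
not know any lower bound for them that grows with $n$.

\begin{question}
Is the curve complexity of $k$-colored paths bounded by a function of $k$? Is it bounded for $k=4$?
\end{question}

By Lemma~\ref{l:pull}, a positive answer would follow if every balanced word had a wiring whose cost
depends only on $k$.

The lower bound in Theorem~\ref{t:forests} does not hold for a single copy of $F$. For example, a star
has large local density, but it can be embedded with straight-line edges on every compatible point set
in general position.

\begin{question}
Which parameter of an individual forest determines, up to a factor $n^{o(1)}$, the largest curve
complexity of its $4$-colorings?
\end{question}

\begin{thebibliography}{99}

\bibitem{alonwest}
N. Alon, D. B. West,
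The Borsuk--Ulam theorem and bisection of necklaces,
Proc. Amer. Math. Soc. 98 (1986), 623--628.

\bibitem{badent}
M. Badent, E. Di Giacomo, G. Liotta,
Drawing colored graphs on colored points,
Theoret. Comput. Sci. 408 (2008), 129--142.

\bibitem{bl}
S. N. Bhatt, F. T. Leighton,
A framework for solving VLSI graph layout problems,
J. Comput. System Sci. 28 (1984), 300--343.

\bibitem{outer}
E. Di Giacomo, W. Didimo, G. Liotta, H. Meijer, F. Trotta, S. K. Wismath,
$k$-colored point-set embeddability of outerplanar graphs,
J. Graph Algorithms Appl. 12 (2008), no. 1, 29--49.

\bibitem{acyclic}
E. Di Giacomo, L. G\k{a}sieniec, G. Liotta, A. Navarra,
Colored point-set embeddings of acyclic graphs,
in: Graph Drawing and Network Visualization 2017; arXiv:1708.09167.

\bibitem{journal}
E. Di Giacomo, L. G\k{a}sieniec, G. Liotta, A. Navarra,
On the curve complexity of $3$-colored point-set embeddings,
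Theoret. Comput. Sci. 846 (2020), 114--140.

\bibitem{feige}
U. Feige,
Approximating the bandwidth via volume respecting embeddings,
J. Comput. System Sci. 60 (2000), 510--539.

\bibitem{gupta}
A. Gupta,
Improved bandwidth approximation for trees and chordal graphs,
J. Algorithms 40 (2001), 24--36.

\bibitem{hobbyrice}
C. R. Hobby, J. R. Rice,
A moment problem in $L_1$ approximation,
Proc. Amer. Math. Soc. 16 (1965), 665--670.

\bibitem{kw}
M. Kaufmann, R. Wiese,
Embedding vertices at points: Few bends suffice for planar graphs,
J. Graph Algorithms Appl. 6 (2002), no. 1, 115--129.

\bibitem{mondal}
D. Mondal,
Simultaneous embedding of colored graphs,
arXiv:2101.06596 (2021).

\bibitem{pw}
J. Pach, R. Wenger,
Embedding planar graphs at fixed vertex locations,
Graphs Combin. 17 (2001), no. 4, 717--728.

\bibitem{zar}
K. Zarankiewicz,
On a problem of P. Tur\'an concerning graphs,
Fund. Math. 41 (1954), 137--145.

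\end{thebibliography}
\end{document}
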